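\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.25in]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\E{{\mathbb E}}
\def\R{{\mathbb R}}
\def\PP{{\mathbb P}}
\def\P{{\mathcal P}}
\def\F{{\mathcal F}}
\def\G{{\mathcal G}}
\def\C{{\mathcal C}}
\def\Law{{\mathrm{Law}}}

\title[A short proof of sharp propagation of chaos]{Doubling, entropy, and a short proof of sharp propagation of chaos for mean field diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper gives a short proof of Lacker's theorem that, among $n$ diffusions with pairwise mean field interaction, any $k$ are within relative entropy $O((k/n)^2)$ of independent copies of the McKean-Vlasov process. The hypotheses are those of the original theorem, and the bound is slightly stronger. Earlier proofs solve a hierarchy of differential inequalities twice, first obtaining $k^3/n^2$ and then $k^2/n^2$. Here, an elementary estimate for exchangeable random variables, which compares $k$ particles with $2k$ particles, reduces the theorem to one application of the scalar Gronwall lemma.
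\end{abstract}

\maketitle

\section{Introduction}

Let $n$ exchangeable particles in $\R^d$, driven by independent Brownian motions, evolve by
\begin{align*}
dX^i_t = \bigg(b_0(X^i_t) + \frac{1}{n-1}\sum_{j \neq i}b(X^i_t,X^j_t)\bigg)dt + dW^i_t, \qquad i=1,\ldots,n.
\end{align*}
\emph{Propagation of chaos} \cite{sznitman} is the statement that, for large $n$, a few particles behave like independent copies of the McKean-Vlasov process
\begin{align*}
dX_t = \big(b_0(X_t) + \langle \mu_t, b(X_t,\cdot)\rangle \big)dt + dW_t, \qquad \mu = \Law(X),
\end{align*}
provided they do so initially. A strong way to quantify this is to bound the relative entropy $H^k_t$ of the law of $(X^1,\ldots,X^k)$ with respect to $\mu^{\otimes k}$, both restricted to the time interval $[0,t]$. Entropy estimates for the whole system, as in \cite{benarous-zeitouni,jabin-wang}, lead by subadditivity to the rate $k/n$. Lacker \cite[Theorem 2.2]{lacker} discovered that
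\begin{align}
H^k_0 = O((k/n)^2) \text{ for all } k \quad \Longrightarrow \quad H^k_t = O((k/n)^2) \text{ for all } k, \label{intro:rate}
\end{align}
and showed by a Gaussian example that this order is sharp. The purpose of this paper is to give a simpler proof of \eqref{intro:rate}.

\subsection{Discussion of the main result}

We work in the full setting of \cite[Theorem 2.2]{lacker}, where the coefficients may be unbounded, discontinuous, and path-dependent. Its hypotheses involve a bound $M$ on the second moment of the centered interaction, the constant $\gamma$ of a transport-type inequality for $\mu$, and a constant $C_0$ with $H^k_0 \le C_0k^2/n^2$. Theorem \ref{th:main} states that
\begin{align*}
H^k_T \le (C_0+2MT)\,e^{4\gamma T}\,\frac{k^2}{n^2}, \qquad 1 \le k \le n.
\end{align*}
This implies the original estimate, which has a larger constant, an additional remainder term, and a lower bound on $n$; see Remark \ref{re:comparison}.

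\subsection{Outline of the proof}

We follow the single quantity
\begin{align*}
u_t := \max_{1 \le k \le n} H^k_t/k^2.
\end{align*}
Let $\Delta^1_t$ be the drift of particle $1$ minus its McKean-Vlasov drift, and let $\F^k_t$ be generated by the first $k$ particles up to time $t$. Girsanov's theorem and exchangeability give the standard bound
\begin{align}
H^k_t \le H^k_0 + \frac{k}{2}\int_0^t \E\big|\E[\Delta^1_s\,|\,\F^k_s]\big|^2\,ds. \label{intro:girsanov}
\end{align}
The new ingredient, Lemma \ref{le:key}, involves no dynamics. It yields
\begin{align}
\frac12\,\E\big|\E[\Delta^1_s\,|\,\F^k_s]\big|^2 \le k\Big(\frac{2M}{n^2} + 4\gamma u_s\Big). \label{intro:key}
\end{align}
Substituting \eqref{intro:key} into \eqref{intro:girsanov} and dividing by $k^2$ gives a Gronwall inequality for $u$, and the theorem follows.

To prove \eqref{intro:key}, we reveal the particles one at a time. The centered force exerted on particle $1$ by particle $j+1$ splits into its prediction $\eta_j$ from the first $j$ particles and a prediction error. The errors are orthogonal and account for the $M$ term. The chain rule for entropy bounds $\sum_{j<m}\E|\eta_j|^2$ by $\gamma H^m_s$. By exchangeability, all the $\eta_j$ are also predictions of one and the same random variable, so $\E|\eta_j|^2$ is nondecreasing in $j$. When $2k \le n$ this gives the \emph{doubling} bound
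\begin{align*}
k\,\E|\eta_k|^2 \le \gamma H^{2k}_s \le 4\gamma k^2 u_s.
\end{align*}

\subsection{Related literature}

The proof in \cite{lacker} rests on the hierarchy
\begin{align}
\frac{d}{dt}H^k_t \le \frac{k(k-1)^2}{(n-1)^2}M + \gamma k\big(H^{k+1}_t - H^k_t\big), \qquad k<n, \label{intro:hierarchy}
\end{align}
which is solved by estimating iterated exponential integrals. This gives $H^k_t = O(k^3/n^2)$. The case $k=3$ is then used to improve the source term, and the hierarchy is solved again.

Simpler ways to solve such hierarchies have since been found: an induction by Hess-Childs and Rowan \cite{hesschilds-rowan}, a comparison principle by S.~Wang \cite{swang}, and a representation through the Yule process by Lacker, Yeung, and Zhou \cite[Section 1.5]{lacker-yeung-zhou}. The simplest earlier proof that we know combines one of the last two with the remaining steps of \cite{lacker}. In particular it keeps the two passes, as do the arguments in \cite{lacker-leflem,swang,lacker-yeung-zhou,grass-guillin-poquet,arnese-lacker}.

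Three parts of that proof are absent here. There is no system of differential inequalities to solve. There is no preliminary $k^3/n^2$ bound, and so no three-particle covariance estimate or second pass. Finally, we never differentiate the entropy. The negative term in \eqref{intro:hierarchy} is useful only with control of the time increments of $H^k$, which \cite{lacker} obtains from the exact entropy formula of L\'eonard \cite{leonard}. Doubling needs no negative term, so the inequality \eqref{intro:girsanov} suffices.

Several ingredients are borrowed. From \cite{lacker} we take the use of Girsanov's theorem on the $k$-particle marginal, and the application of the transport-type inequality to the conditional law of one more particle. Summing such conditional inequalities by the chain rule is Marton's tensorization argument \cite{marton}. Closest to our decomposition is the work of Z.~Wang and Zhao \cite{wang-zhao} on a different model, in which each particle interacts only with its predecessors. They also split the interaction into martingale differences and a predictable part along the particle index, and they close their estimate with a maximum of rescaled entropy increments. In their triangular model, each level depends only on lower ones. In the exchangeable model it depends on higher ones too, and this is what doubling handles. The monotonicity of $\E|\eta_j|^2$ is a second-moment analogue of the convexity of $k \mapsto H^k_t$, for which see \cite[Section 1]{swang}.

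\subsection{Outline of the paper}

Section \ref{se:main} states the theorem, and Section \ref{se:proof} proves it. Appendix \ref{ap:girsanov} proves the classical bound behind \eqref{intro:girsanov} in the required generality, so that no result of \cite{lacker} is used.

\section{Main result} \label{se:main}

\subsection{Notation}

For a Polish space $S$, let $\P(S)$ be the space of Borel probability measures with the weak topology. We write $\langle \nu,f\rangle = \int f\,d\nu$, and $H(\nu\,|\,\lambda) = \int \log\frac{d\nu}{d\lambda}\,d\nu$ if $\nu \ll \lambda$, with $H(\nu\,|\,\lambda)=\infty$ otherwise. Fix $T>0$ and integers $d \ge 1$ and $n \ge 2$, and let $\C^\ell_t = C([0,t];\R^\ell)$. For $Q \in \P(\C_T^\ell)$, the law of the path restricted to $[0,t]$ is $Q[t]$, and the law of its starting point is $Q_0$. A Borel function $\beta(t,x)$ on $[0,T]\times\C_T^\ell$ is \emph{progressive} if it depends on $x$ only through $x|_{[0,t]}$. In that case we also regard $\beta(t,\cdot)$ as a function on $\C_t^\ell$. The drift of any stochastic differential equation (SDE) is required to be a.s.\ integrable in time.

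\subsection{Pairwise interactions}

Given progressive functions $b_0 : [0,T]\times\C_T^d \to \R^d$ and $b : [0,T]\times\C_T^d\times\C_T^d \to \R^d$, the particle system and the McKean-Vlasov equation are
\begin{align}
dX^i_t &= \bigg(b_0(t,X^i) + \frac{1}{n-1}\sum_{j \neq i}b(t,X^i,X^j)\bigg)dt + dW^i_t, \qquad i=1,\ldots,n, \label{def:particles} \\
dX_t &= \big(b_0(t,X) + \langle \mu,b(t,X,\cdot)\rangle\big)dt + dW_t, \qquad \mu = \Law(X). \label{def:MV}
\end{align}
The law of $(X^1,\ldots,X^k)$ is denoted $P^{(k)}$. Set
\begin{align*}
\overline{b}(t,x) := b_0(t,x) + \langle \mu,b(t,x,\cdot)\rangle, \qquad f_t(x,y) := b(t,x,y) - \langle \mu,b(t,x,\cdot)\rangle,
\end{align*}
and $\overline{b}^{\otimes k}(t,x^1,\ldots,x^k) := (\overline{b}(t,x^i))_{i \le k}$. As in \cite{lacker}, the existence of these $\mu$-integrals is understood to be part of the hypotheses.

\begin{definition} \label{def:wellposed}
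For progressive $\beta : [0,T]\times\C_T^\ell \to \R^\ell$, we call SDE$(\beta)$ \emph{well-posed} if weak existence and uniqueness in law hold for
\begin{align*}
dX_s = \beta(s,X)\,ds + dW_s \ \text{ on } (r,T], \qquad X = z \ \text{ on } [0,r],
\end{align*}
for each starting time $r \in [0,T)$ and each history $z \in \C_T^\ell$.
\end{definition}

\begin{theorem} \label{th:main}
Let $P^{(n)}$ be the law of an exchangeable weak solution of \eqref{def:particles}, and let $\mu$ be the law of a weak solution of \eqref{def:MV}. Suppose the following hold, with finite constants $M, C_0 \ge 0$ and $\gamma > 0$:
\begin{enumerate}[(1)]
\item SDE$(\overline{b}^{\otimes k})$ is well-posed for $1 \le k \le n$.
\item $\E|f_t(X^1,X^2)|^2 \le M$ for a.e.\ $t \in [0,T]$.
\item $|\langle \nu - \mu, b(t,x,\cdot)\rangle|^2 \le \gamma H(\nu\,|\,\mu)$ whenever $t \in (0,T)$, $x \in \C_T^d$, $\nu \in \P(\C_T^d)$, and $b(t,x,\cdot) \in L^1(\nu)$.
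\item $H(P^{(k)}_0\,|\,\mu_0^{\otimes k}) \le C_0k^2/n^2$ for $1 \le k \le n$.
\end{enumerate}
Then
\begin{align}
H(P^{(k)}\,|\,\mu^{\otimes k}) \le (C_0+2MT)\,e^{4\gamma T}\,\frac{k^2}{n^2}, \qquad 1 \le k \le n. \label{eq:main}
\end{align}
\end{theorem}

\begin{remark} \label{re:comparison}
Under the same hypotheses, and for $n \ge 6e^{\gamma T}$, \cite[Theorem 2.2]{lacker} bounds the left-hand side of \eqref{eq:main} by
\begin{align*}
2C\frac{k^2}{n^2} + C\exp\Big(-2n\Big(e^{-\gamma T}-\frac{k}{n}\Big)_+^2\Big), \qquad C = 8\big(C_0+(1+\gamma)MT\big)e^{6\gamma T}.
\end{align*}
Since $(C_0+2MT)e^{4\gamma T} \le C/4$, Theorem \ref{th:main} contains that result.
\end{remark}

\section{Proof for pairwise interactions} \label{se:proof}

\subsection{Relative entropy}

We use three textbook properties of relative entropy \cite[Chapter 2]{budhiraja-dupuis}. It is weakly lower semicontinuous. It does not increase when both measures are pushed forward by the same map. Lastly, it obeys the \emph{chain rule}: if $Y^1,\ldots,Y^m$ take values in a Polish space and $\nu_j$ is the conditional law of $Y^{j+1}$ given $(Y^1,\ldots,Y^j)$, then
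\begin{align}
H\big(\Law(Y^1,\ldots,Y^m)\,|\,\lambda^{\otimes m}\big) = H\big(\Law(Y^1)\,|\,\lambda\big) + \sum_{j=1}^{m-1}\E\, H(\nu_j\,|\,\lambda). \label{eq:chainrule}
\end{align}

We also need the usual entropy bound for a change of drift, which is proved in Appendix \ref{ap:girsanov}.

\begin{lemma} \label{le:girsanov}
Let SDE$(\beta)$ be well-posed, and let $Q$ be the law of a solution on $[0,T]$ with arbitrary initial law. On some filtered probability space with a Brownian motion $W$, let an adapted process $X$ with law $P$ satisfy
\begin{align*}
dX_s = \big(\beta(s,X)+\Delta_s\big)ds + dW_s,
\end{align*}
where $\Delta$ is progressively measurable and $\E\int_0^T|\Delta_s|^2ds<\infty$. Let $\F^X_s = \sigma(X|_{[0,s]})$. Then
\begin{align*}
H(P[t]\,|\,Q[t]) \le H(P_0\,|\,Q_0) + \frac12\int_0^t \E\big|\E[\Delta_s\,|\,\F^X_s]\big|^2\,ds, \qquad t \in [0,T].
\end{align*}
\end{lemma}

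\subsection{A doubling lemma}

\begin{lemma} \label{le:key}
Let $Y^1,\ldots,Y^n$ be exchangeable random elements of a Polish space $S$. Let $\lambda \in \P(S)$, and let $f : S \times S \to \R^d$ be Borel with $\E|f(Y^1,Y^2)|^2 \le M$. Suppose that $u<\infty$ and
\begin{align}
|\langle \nu,f(x,\cdot)\rangle|^2 &\le \gamma H(\nu\,|\,\lambda) \quad \text{for all } x \in S,\ \nu \in \P(S) \text{ with } f(x,\cdot) \in L^1(\nu), \label{key:transport} \\
H\big(\Law(Y^1,&\ldots,Y^m)\,|\,\lambda^{\otimes m}\big) \le um^2 \quad \text{for } 1 \le m \le n. \label{key:entropy}
\end{align}
Let $\Delta = \frac{1}{n-1}\sum_{i=2}^n f(Y^1,Y^i)$ and $\G_k = \sigma(Y^1,\ldots,Y^k)$. Then
\begin{align*}
\frac12\,\E\big|\E[\Delta\,|\,\G_k]\big|^2 \le k\Big(\frac{2M}{n^2}+4\gamma u\Big), \qquad 1 \le k \le n.
\end{align*}
\end{lemma}

\begin{proof}
Write $\xi_i = f(Y^1,Y^i)$. For $1 \le j<n$, set $\eta_j = \E[\xi_n\,|\,\G_j]$ and $a_j = \E|\eta_j|^2$. Exchangeability gives $\E[\xi_i\,|\,\G_j] = \eta_j$ for every $i>j$, and hence
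\begin{align}
(n-1)\,\E[\Delta\,|\,\G_k] = \sum_{j=1}^{k-1}(\xi_{j+1}-\eta_j) + \sum_{j=1}^{n-1}\eta_{j\wedge k}. \label{key:decomposition}
\end{align}
The terms of the first sum are martingale differences, each with second moment at most $M$. Using $\frac12|x+y|^2 \le |x|^2+|y|^2$, orthogonality in the first sum, and Cauchy-Schwarz in the second, we get
\begin{align}
\frac12\,\E\big|\E[\Delta\,|\,\G_k]\big|^2 \le \frac{(k-1)M}{(n-1)^2} + \frac{1}{n-1}\sum_{j=1}^{n-1}a_{j\wedge k}. \label{key:twoterms}
\end{align}
The first term is at most $2kM/n^2$, because $\frac{k-1}{n-1} \le \frac{k}{n}$ and $\frac{1}{n-1} \le \frac{2}{n}$. It remains to bound the second by $4\gamma uk$.

The sequence $(a_j)$ is nondecreasing, since $(\eta_j)$ is a martingale. Moreover $\eta_j = \langle \nu_j,f(Y^1,\cdot)\rangle$, where $\nu_j$ is the conditional law of $Y^{j+1}$ given $\G_j$. Thus \eqref{key:transport}, \eqref{eq:chainrule}, and \eqref{key:entropy} give
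\begin{align*}
a_1+\cdots+a_{m-1} \le \gamma\sum_{j=1}^{m-1}\E\,H(\nu_j\,|\,\lambda) \le \gamma um^2, \qquad m \le n.
\end{align*}
If $2k \le n$, take $m=2k$. Then, for every $j$,
\begin{align*}
a_{j\wedge k} \le a_k \le \frac{a_k+\cdots+a_{2k-1}}{k} \le 4\gamma uk.
\end{align*}
If $2k>n$, take $m=n$. Since $a_{j \wedge k} \le a_j$, the second term of \eqref{key:twoterms} is then at most $\gamma un^2/(n-1) \le 2\gamma un \le 4\gamma uk$.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}

Let $\F^k_t = \sigma(X^1|_{[0,t]},\ldots,X^k|_{[0,t]})$, and define
\begin{align*}
H^k_t = H(P^{(k)}[t]\,|\,\mu^{\otimes k}[t]), \qquad u_t = \max_{1 \le k \le n}\frac{H^k_t}{k^2}, \qquad \Delta^i_t = \frac{1}{n-1}\sum_{j \neq i}f_t(X^i,X^j).
\end{align*}
Equation \eqref{def:particles} reads $dX^i_t = (\overline{b}(t,X^i)+\Delta^i_t)dt+dW^i_t$, and $\E|\Delta^i_t|^2 \le M$ for a.e.\ $t$ by (2). By (1), Lemma \ref{le:girsanov} applies to $(X^1,\ldots,X^k)$ with $\beta = \overline{b}^{\otimes k}$ and $Q = \mu^{\otimes k}$. The $k$ particles contribute equally by exchangeability, so with (4) we obtain
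\begin{align}
H^k_t \le \frac{C_0k^2}{n^2} + \frac{k}{2}\int_0^t\E\big|\E[\Delta^1_s\,|\,\F^k_s]\big|^2\,ds. \label{pf:girsanov}
\end{align}
In particular, the nondecreasing function $t \mapsto u_t$ is bounded.

For a.e.\ $s \in (0,T)$, we apply Lemma \ref{le:key} with $Y^i = X^i|_{[0,s]}$, $\lambda = \mu[s]$, $f=f_s$, and $u=u_s$. Only \eqref{key:transport} needs checking, and only for $\nu \ll \mu[s]$. It follows from (3) applied to the measure $\widetilde\nu(dy) = \frac{d\nu}{d\mu[s]}(y|_{[0,s]})\,\mu(dy)$, which satisfies $\widetilde\nu[s] = \nu$ and $H(\widetilde\nu\,|\,\mu) = H(\nu\,|\,\mu[s])$.

Insert the bound of Lemma \ref{le:key} into \eqref{pf:girsanov}, divide by $k^2$, and maximize over $k$:
\begin{align*}
u_t \le \frac{C_0+2MT}{n^2} + 4\gamma\int_0^t u_s\,ds, \qquad t \in [0,T].
\end{align*}
Gronwall's lemma gives $u_T \le (C_0+2MT)e^{4\gamma T}/n^2$, which is \eqref{eq:main}. \hfill\qedsymbol

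\appendix

\section{Proof of Lemma \ref{le:girsanov}} \label{ap:girsanov}

This bound is classical, going back to F\"ollmer \cite{follmer} when $\beta=0$, and we claim no novelty for it. The localization below is adapted from \cite[Appendix A]{lacker}. We use L\'evy's characterization of Brownian motion and Girsanov's theorem under Novikov's condition, as in \cite[Chapter 3]{karatzas-shreve}. Let $x$ be the coordinate process on $\C_T^\ell$, with natural filtration $(\F_s)$. We may assume that the density $\rho = dP_0/dQ_0$ exists, as otherwise $H(P_0\,|\,Q_0)=\infty$.

\medskip

\noindent\textit{Step 1: The reference kernel.}
Let $Q_{r,z}$ be the law of the solution in Definition \ref{def:wellposed}, with $Q_{T,z} = \delta_z$. Put $B^r_s = x_{s\vee r}-x_r-\int_r^{s\vee r}\beta(q,x)\,dq$. Then $Q_{r,z}$ is the only probability measure $R$ under which $x=z$ on $[0,r]$ a.s., $\int_r^T|\beta(q,x)|\,dq<\infty$ a.s., and
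\begin{align}
\E^R\big[1_A\,e^{\mathrm{i}\theta\cdot(B^r_{s'}-B^r_s)}\big] = R(A)\,e^{-|\theta|^2(s'\vee r\,-\,s\vee r)/2}, \qquad s<s', \ \theta \in \R^\ell, \ A \in \F_s. \label{ap:BM}
\end{align}
It suffices to impose \eqref{ap:BM} for rational $s,s',\theta$ and for $A$ in a countable algebra generating $\F_s$. So $(r,z) \mapsto Q_{r,z}$ has a Borel graph, and a map between Polish spaces with a Borel graph is Borel \cite[Theorem 14.12]{kechris}.

For a solution on $[0,T]$ with a random starting point, the same countably many identities with $r=0$ hold a.s.\ conditionally on $x_0$. Its conditional law given $x_0$ is therefore $Q_{0,x}$. In particular, any solution with initial law $P_0$ has law $\rho(x_0)Q(dx)$.

\medskip

\noindent\textit{Step 2: Projection.}
Choose a progressive function $v$ with $v(s,X) = \E[\Delta_s\,|\,\F^X_s]$ a.s.\ for a.e.\ $s$. It is obtained by conditioning $\Delta$ on $(s,X_{\cdot\wedge s})$ under the measure $T^{-1}ds\otimes\PP$. The process
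\begin{align*}
X_s-X_0-\int_0^s(\beta+v)(q,X)\,dq = W_s+\int_0^s\big(\Delta_q-v(q,X)\big)\,dq
\end{align*}
is $(\F^X_s)$-adapted by the first expression. By the second, it is an $(\F^X_s)$-martingale with the quadratic covariation of $W$, and hence a Brownian motion. Thus, under $P$, the coordinate process solves the SDE with drift $\beta+v$. With $V_s = \int_0^s|v(q,x)|^2dq$, we have $\E^PV_T<\infty$, and the claim becomes
\begin{align}
H(P[t]\,|\,Q[t]) \le H(P_0\,|\,Q_0)+\tfrac12\E^PV_t. \label{ap:claim}
\end{align}

\medskip

\noindent\textit{Step 3: Localization.}
For $N \ge 1$, define the stopping time $\tau = t\wedge\inf\{s : V_s = N\}$, so that $V_\tau \le N$ $P$-a.s. Let
\begin{align*}
R_N = \int Q_{\tau(z),z}\,P(dz).
\end{align*}
This is the usual pasting of laws \cite[Theorem 6.1.2]{stroock-varadhan}: $R_N$ agrees with $P$ on $\F_\tau$, and its conditional law given $\F_\tau$ is $Q_{\tau,x}$. Under $R_N$, the process
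\begin{align*}
B_s = x_s-x_0-\int_0^s\beta(q,x)\,dq-\int_0^{s\wedge\tau}v(q,x)\,dq
\end{align*}
is a Brownian motion, since it is one up to time $\tau$ and, conditionally on $\F_\tau$, also after $\tau$. As $V_\tau \le N$, Girsanov's theorem applies to
\begin{align*}
Z = \exp\Big(-\int_0^\tau v(s,x)\cdot dB_s-\tfrac12V_\tau\Big).
\end{align*}
It shows that $Z\,dR_N$ is the law of a solution of SDE$(\beta)$ with initial law $P_0$. By Step 1, $Z\,dR_N = \rho(x_0)\,dQ$. Since $Z>0$ holds $R_N$-a.s., we have $R_N \ll Q$ and
\begin{align*}
H(R_N[t]\,|\,Q[t]) &\le H(R_N\,|\,Q) = \E^{R_N}\big[\log\rho(x_0)-\log Z\big] \\
&= H(P_0\,|\,Q_0)+\tfrac12\E^PV_\tau \le H(P_0\,|\,Q_0)+\tfrac12\E^PV_t.
\end{align*}
Finally, for $A \in \F_t$ we have $A\cap\{\tau=t\} \in \F_\tau$, so $|R_N(A)-P(A)| \le P(\tau<t) \le \E^PV_T/N$. Thus $R_N[t] \to P[t]$ in total variation, and lower semicontinuity yields \eqref{ap:claim}. \hfill\qedsymbol

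\end{document}
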